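\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Tower-type bounds for daisies with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(r,m,k)$-daisy consists of the sets $K\cup P$, where $K$ is a fixed $k$-set and $P$ runs over the $r$-subsets of an $m$-set disjoint from $K$. We prove that its $2$-color Ramsey number is at least an $(r-2)$-iterated exponential in $cm$, where $c>0$ depends only on $r$. The bound holds even if a monochromatic daisy with a kernel of any size is accepted. Only an exponential bound was known in that setting, and this solves a problem of Pudl\'ak, R\"odl and Sales. If $k$ is fixed or $r\equiv1\pmod 4$, we reach order $m^2$ at the top of the tower, as in the best bound for complete $r$-graphs. With $O(\log r)$ colors we show that the Ramsey number is an $(r-1)$-iterated exponential in $\Theta(m)$.
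\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $X^{(r)}$ for the family of $r$-subsets of $X$. For subsets of an ordered set, $X<Y$ means that every element of $X$ precedes every element of $Y$. The tower function is given by $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$.

Let $K$ and $M$ be disjoint sets of sizes $k$ and $m$. The hypergraph
\[
\{K\cup P:\ P\in M^{(r)}\}
\]
is the \emph{$(r,m,k)$-daisy} with \emph{kernel} $K$ and \emph{petals} $P$. Daisies go back to Bollob\'as, Leader and Malvenuto \cite{BLM}. Let $D_r(m,k;\ell)$ be the least $n$ such that every $\ell$-coloring of $[n]^{(k+r)}$ has a monochromatic $(r,m,k)$-daisy. Let $D_r(m;\ell)$ be the least $n$ such that every $\ell$-coloring of all subsets of $[n]$ has a monochromatic $(r,m,k)$-daisy for some $k$. If $R_r(m;\ell)$ denotes the Ramsey number of the complete $r$-graph on $m$ vertices, then
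\[
D_r(m;\ell)\leq D_r(m,k;\ell)\leq R_r(m;\ell)+k
\]
for all $k\geq0$. We omit $\ell$ when $\ell=2$. For $r\geq3$ and large $m$, the classical bounds \cite{ER,EHR,GRS,CFS} are
\begin{equation}\label{eq:ramsey}
R_r(m)\geq t_{r-2}(cm^2),\qquad R_r(m;4)\geq t_{r-1}(cm),\qquad R_r(m;\ell)\leq t_{r-1}(Cm),
\end{equation}
where $c=c(r)>0$ and $C=C(r,\ell)$.

The numbers $D_r(m;\ell)$ were studied by Pudl\'ak and R\"odl \cite{PR} and by Pudl\'ak, R\"odl and Sales \cite{PRS}, in connection with extractors for bit-fixing sources. The local lemma gives $D_r(m;\ell)\geq\ell^{cm^{r-1}}$ \cite{PRS}. That paper asks whether $D_r(m)$ grows like a tower whose height tends to infinity with $r$, and already whether $D_r(m)>2^{2^{\varepsilon m}}$ for some $r$ and $\varepsilon>0$. For kernels of fixed size $k\geq1$, Sales \cite{S} proved that
\begin{equation}\label{eq:sales}
D_r(m,k)\geq t_{r-2}\bigl(ck^{-2}m^{2^{4-r}}\bigr)\qquad\text{for }m\geq m_0(r,k),
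\end{equation}
with $c$ absolute. Our main result removes $k$ from this bound, keeps the exponent of $m$ from decaying with $r$, and answers both questions of \cite{PRS} in the affirmative.

\begin{theorem}\label{thm:main}
For every $r\geq4$ there are $c>0$ and $m_0$ such that
\[
D_r(m,k)\geq D_r(m)\geq t_{r-2}(cm)
\]
for all $m\geq m_0$ and all $k\geq0$. If $r\equiv1\pmod4$, then $D_r(m)\geq t_{r-2}(cm^2)$.
\end{theorem}

For fixed $k$ we obtain the exponent $2$ of \eqref{eq:ramsey} for every $r\geq4$. The case $r=3$ is covered by the bound of \cite{PRS}.

\begin{theorem}\label{thm:fixed}
For every $r\geq4$ there is $c>0$ such that
\[
D_r(m,k)\geq t_{r-2}\bigl(c(k+1)^{6-2r}m^2\bigr)
\]
for all $k\geq0$ and $m\geq m_0(r,k)$.
\end{theorem}

With a few more colors the tower gains one level and meets the upper bound.

\begin{theorem}\label{thm:colors}
For every $r\geq3$ there are $c>0$ and $m_0$ such that the following hold for $m\geq m_0$.
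\begin{enumerate}
\item[(i)] $D_r(m;8)\geq t_{r-1}(c\sqrt m)$.
\item[(ii)] If the integer $q\geq2$ does not divide $r$, then $D_r(m;4q)\geq t_{r-1}(cm)$.
\item[(iii)] If $r\equiv1\pmod4$, then $D_r(m;4)\geq t_{r-1}(cm)$.
\end{enumerate}
\end{theorem}

Thus the tower height of $D_r(m;\ell)$ is exactly $r-1$ for all $r\geq3$ and $\ell\geq8$. The least non-divisor $q$ of $r$ is $O(\log r)$. For $\ell\geq4q$, part (ii) and \eqref{eq:ramsey} give $D_r(m;\ell)=t_{r-1}(\Theta(m))$, and hence
\[
R_r(c'm;\ell)\leq D_r(m;\ell)\leq R_r(m;\ell)
\]
for some $c'=c'(r,\ell)>0$ and all large $m$. We do not know whether this holds for two colors. In particular, we have not proved $D_r(m)\geq t_{r-2}(cm^2)$ when $r\geq4$ and $r\not\equiv1\pmod4$. A $2$-color bound $t_{r-1}(cm)$ would imply the corresponding conjecture of Erd\H os, Hajnal and Rado for $R_r(m)$.

To prove Theorems \ref{thm:main} and \ref{thm:colors} we color a set by adding up the colors of its $r$-subsets. This coloring was used in \cite{PRS} for superdaisies, which contain the petals of all sizes up to $r$. A monochromatic daisy gives less information: it shows only that certain alternating sums vanish on $M$. Our main technical result, Proposition \ref{prop:step}, is a version of the Erd\H os--Hajnal stepping-up lemma \cite{EHR,GRS} that excludes large sets with this weaker property.

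Section \ref{sec:trees} sets up the trees that we need. Section \ref{sec:flat} introduces the alternating sums and outlines the proof. In Section \ref{sec:brushes} we evaluate these sums on one family of trees, and in Section \ref{sec:step} we prove the stepping-up lemma. Theorems \ref{thm:main} and \ref{thm:colors} follow in Section \ref{sec:proof}. Theorem \ref{thm:fixed} needs a different coloring and is proved in Section \ref{sec:fixed}.

\section{Auxiliary trees}\label{sec:trees}

Identify $[2^N]$ with $\{0,1\}^N$ in lexicographic order, viewed as the leaves of a complete binary tree with its root on top. For distinct points $x,y$, let $\delta(x,y)\in[N]$ be the first coordinate in which they differ. We call it the \emph{level} of their lowest common ancestor. As in \cite{S}, a set $X$ of points spans a binary tree $T_X$. Its leaves are the points of $X$, and its $|X|-1$ inner vertices, called \emph{nodes}, are the lowest common ancestors of pairs of points. The \emph{shape} of $X$ is $T_X$ with left and right remembered and levels forgotten. A \emph{cherry} is a node with two leaves as children. A subset of $X$ is \emph{closed} in $X$ if it is the set of leaves of the subtree at some vertex of $T_X$.

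For $X=\{x_1<\dots<x_n\}$ put $\delta_i=\delta(x_i,x_{i+1})$ and $\delta(X)=\{\delta_1,\dots,\delta_{n-1}\}$. We have $\delta_i\neq\delta_{i+1}$, and $\delta(x_i,x_{i'})=\min\{\delta_i,\dots,\delta_{i'-1}\}$ for $i<i'$. The \emph{word} of $X$ has $n-2$ letters. Its $i$-th letter is $\up$ if $\delta_i<\delta_{i+1}$ and $\dn$ otherwise. The shape determines the word. We call $X$ a \emph{left comb} if all letters are $\dn$ and a \emph{right comb} if all are $\up$; these are the $1$-combs of \cite{S}. Subsets of a comb are combs of the same orientation. For $j\geq2$, the sets $\delta(Q)$ with $Q$ a $j$-subset of a comb $X$ are exactly the $(j-1)$-subsets of $\delta(X)$.

\begin{fact}\label{fact:comb}
If a path from the root of $T_X$ to a leaf has $d$ nodes, then $X$ contains a comb with more than $d/2$ points. In particular, any $4^h$ points contain a comb with $h$ points.
\end{fact}

Indeed, at least $d/2$ of the subtrees hanging from the path hang on the same side. Take one leaf from each of them, together with the end of the path.

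\begin{lemma}\label{lem:count}
Let $D,p\geq1$ and $H\geq2$. Suppose that every comb in $X$ has at most $D$ points, and that there are no $p+1$ pairwise disjoint closed subsets of $X$ of size at least $H$. Then $|X|\leq4pHD$.
\end{lemma}

\begin{proof}
We may assume that $|X|\geq H$. Call a node heavy if it has at least $H$ leaves below it. At most $p$ heavy nodes have no heavy child, and the paths from the root to these cover all heavy nodes. By Fact \ref{fact:comb} there are at most $2pD$ heavy nodes. Every leaf belongs to the subtree at a non-heavy child of a heavy node, so $|X|\leq2H\cdot2pD$.
\end{proof}

\begin{definition}
For $h\geq3$, an \emph{$h$-brush} is a union of $h$-sets $B_1<\dots<B_h$, its \emph{blocks}, such that
\begin{enumerate}
\item[(a)] every block is closed in the union;
\item[(b)] the blocks are all left combs or all right combs;
\item[(c)] a set with one point from each block is a comb.
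\end{enumerate}
By (a), the orientation in (c) does not depend on the points chosen. We speak of a \emph{left} or \emph{right} brush accordingly.
\end{definition}

\begin{lemma}\label{lem:brush}
For every $h$ there is $C$ with the following property. If $X$ contains no $h$-brush and every comb in $X$ has at most $D$ points, then $|X|\leq CD$.
\end{lemma}

\begin{proof}
Suppose that $X$ has $4^{2h}$ disjoint closed subsets of size at least $4^h$. By Fact \ref{fact:comb}, each contains a comb with $h$ points, and some $2h$ of these combs satisfy (c). Among them, $h$ have the same orientation and form a brush. Hence Lemma \ref{lem:count} applies with $p=4^{2h}$ and $H=4^h$.
\end{proof}

Let $Q=\{y_1<\dots<y_j\}$ be a subset of a brush. Put $e_i=1$ if $y_i$ and $y_{i+1}$ lie in the same block, and $e_i=0$ otherwise. The \emph{profile} of $Q$ is $\{i\in[j-1]:e_i=1\}$. In a left brush, the $i$-th letter of the word of $Q$ is
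\begin{equation}\label{eq:letters}
\begin{cases}
\dn&\text{if }e_{i+1}=0,\\
\up&\text{if }e_i=0\text{ and }e_{i+1}=1,\\
\text{the letter of the blocks}&\text{if }e_i=e_{i+1}=1.
\end{cases}
\end{equation}
A brush is \emph{homogeneous} for a coloring of $j$-sets if the color of each of its $j$-subsets depends only on the profile.

\begin{lemma}\label{lem:hom}
For all $h$ and $j$ there is $h'$ such that, for every $2$-coloring of $j$-sets, every $h'$-brush contains a homogeneous $h$-brush.
\end{lemma}

\begin{proof}
Keep $h''$ blocks, where $h\ll h''\ll h'$. By the product Ramsey theorem \cite{GRS}, we can shrink them to size $h$ so that the color of a $j$-set depends only on the number of its points in each block. Label each set of $d\leq j$ blocks by the list of colors, indexed by profile, of the $j$-sets meeting exactly these blocks. Ramsey's theorem, applied for $d=1,\dots,j$, gives $h$ blocks on which the labels are constant for each $d$.
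\end{proof}

\section{Sum colorings and flat sets}\label{sec:flat}

From now on colors are elements of a finite abelian group.

\subsection{Octahedra}

An \emph{$r$-octahedron} is a family of $r$ disjoint ordered pairs of points. A \emph{transversal} takes one point from each pair. Its sign is $(-1)^i$, where $i$ is the number of second entries taken. For a function $F$ on $r$-sets, $\Delta F$ denotes the signed sum of $F$ over the $2^r$ transversals. These sums are familiar from the theory of integral designs \cite{GJ}. We say that $F$ \emph{ignores} a pair if exchanging the two points of that pair never changes $F$. In that case $\Delta F=0$.

\begin{definition}
Let $r=a+j+b$ with $a,b\geq0$. The \emph{window} of $P=\{x_1<\dots<x_r\}$ is $W_{a,b}(P)=\{x_{a+1},\dots,x_{a+j}\}$. A set $M$ is \emph{$(a,b)$-flat} for a coloring $\phi$ of $j$-sets if $\Delta(\phi\circ W_{a,b})=0$ for every $r$-octahedron in $M$.
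\end{definition}

Subsets of flat sets are flat.

\begin{lemma}\label{lem:sum}
If $\phi:[n]^{(r)}\to G$ has no $(0,0)$-flat set of size $m$, then $D_r(m;|G|)>n$.
\end{lemma}

\begin{proof}
Color $X\subseteq[n]$ by $\chi(X)=\sum_{Q\in X^{(r)}}\phi(Q)$. Suppose that $\chi(K\cup P)$ is constant for $P\in M^{(r)}$, where $K\cap M=\emptyset$. We have
\[
\chi(K\cup P)=\phi(P)+\sum_{Q\in(K\cup M)^{(r)},\ |Q\cap M|<r}\phi(Q)\,\mathbf 1[Q\cap M\subseteq P].
\]
Fix an $r$-octahedron in $M$. Each $Q$ in the sum is disjoint from one of the $r$ pairs, so its term ignores that pair. Hence $\Delta\phi=0$. So $M$ is flat and $|M|<m$.
\end{proof}

\subsection{Overview of the proof}

The usual stepping-up argument has two parts. On a comb, the coloring of $j$-sets reduces to a coloring of $(j-1)$-sets of levels. The colors of the other shapes force a monochromatic set to contain a long comb.

For flat sets, the first part still works, but each step leaves one more end point of the petal without influence on the color. This is why we need the parameters $a$ and $b$. In the second part, Lemma \ref{lem:brush} reduces the task to showing that no large brush is flat. The difficulty is that a brush contains combs, whose colors are already prescribed. For $j\geq6$ we find combinations of octahedra in which these colors cancel. For $j=4,5$ such cancellation is available when $r\equiv1\pmod4$. For other $r$ we start from a sparse coloring of triples, which forces the relevant comb colors to be $0$. This is where $m^2$ drops to $m$.

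\subsection{Initial colorings}

\begin{lemma}\label{lem:sep}
Let $j\geq2$ and let $M$ be $(a,b)$-flat for a coloring $\phi$ of $j$-sets. Suppose that $M$ contains sets
\[
L<E_1<Z<E_2<\dots<E_j<L'
\]
with $|L|=a$, $|L'|=b$, $|Z|=a+b$ and all $|E_i|=2$. Then $\Delta\phi=0$ on the $j$-octahedron $E_1,\dots,E_j$.
\end{lemma}

\begin{proof}
Extend the octahedron by matching $L\cup L'$ with $Z$. If a transversal misses a point of $L$, then its point in $E_1$ precedes the window. These transversals cancel when we exchange the points of $E_1$. Those that contain $L$ but miss a point of $L'$ cancel in the same way, using $E_j$. The remaining ones contain $L\cup L'$, and their windows are the transversals of $E_1,\dots,E_j$.
\end{proof}

Call a $\Z_2$-coloring of triples \emph{star-free} if, for every $4$-set and each of its points, one of the three triples through that point has color $0$.

\begin{proposition}\label{prop:base}
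For all $a,b\geq0$ there is $c>0$ such that, for large $m$, there are colorings of the following kinds with no $(a,b)$-flat set of size $m$:
\begin{enumerate}
\item[(a)] a coloring $[n]^{(j)}\to\Z_2$ with $n\geq2^{cm^{j-1}}$, for $j=2$ and for $j=3$;
\item[(b)] a star-free coloring $[n]^{(3)}\to\Z_2$ with $n\geq2^{cm}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g=\lfloor(m-2a-2b)/(2j)\rfloor$, with $j=3$ in (b). In an $m$-set we can place $L,Z,L'$ and $j$ disjoint groups of $g$ disjoint pairs so that Lemma \ref{lem:sep} applies to every choice of one pair from each group.

For (a), color uniformly at random. No two of the $g^j$ octahedra share a transversal, so the set is flat with probability at most $2^{-g^j}$. A union bound over at most $n^m$ sets finishes the proof.

For (b) we use a coloring of Erd\H os and Hajnal \cite{EH}. Take a random tournament on $[n]$ and give color $1$ to the cyclic triangles. Among any three neighbors of a vertex, two are both in-neighbors or both out-neighbors, so the coloring is star-free. Index each group by $\Z_g$ and consider the $g^2$ octahedra whose three indices have sum $0$. On each of them, $\Delta\phi$ is determined by the $12$ arcs between different pairs, and these sets of arcs are disjoint. Some orientation of the $12$ arcs has exactly one cyclic transversal: make the first entries cyclic, order the second entries transitively, and direct the other arcs from second entries to first entries. So the set is flat with probability at most $(1-2^{-12})^{g^2}$, and the union bound applies again.
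\end{proof}

\subsection{Lifts}

Let $j\geq3$, and let $\phi_{a,b+1}$ and $\phi_{b,a+1}$ be colorings of $[N]^{(j-1)}$. A coloring $\phi_{a,b}$ of $[2^N]^{(j)}$ is a \emph{lift} of them if
\[
\phi_{a,b}(Q)=
\begin{cases}
\phi_{a,b+1}(\delta(Q))&\text{when $Q$ is a right comb},\\
\phi_{b,a+1}(\delta(Q))&\text{when $Q$ is a left comb}.
\end{cases}
\]
For a coloring with subscripts, flatness always refers to those subscripts.

\begin{lemma}\label{lem:lift}
If neither $\phi_{a,b+1}$ nor $\phi_{b,a+1}$ has a flat set of size $m$, then every comb that is flat for a lift $\phi_{a,b}$ has at most $m$ points.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_{m+1}$ be a flat comb. If it is a right comb, put $\pi(x_i)=\delta(x_i,x_{i+1})$ for $i\leq m$. This map is increasing, and $\delta(Q)=\pi(Q\setminus\{\max Q\})$ for $Q\subseteq\{x_1,\dots,x_m\}$. Thus
\[
\phi_{a,b}(W_{a,b}(P))=\phi_{a,b+1}(W_{a,b+1}(\pi(P))),
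\]
and the image of $\pi$ is a flat $m$-set for $\phi_{a,b+1}$. If it is a left comb, put $\pi(x_i)=\delta(x_{i-1},x_i)$ for $i\geq2$. This map is decreasing and $\delta(Q)=\pi(Q\setminus\{\min Q\})$, so its image is a flat $m$-set for $\phi_{b,a+1}$. Both cases contradict the hypothesis.
\end{proof}

\section{Flat brushes}\label{sec:brushes}

In this section $r=a+j+b$, and we fix a $\Z_q$-coloring of $j$-sets and an $h$-brush, with $h\geq2r$, that is homogeneous and $(a,b)$-flat. Let $F(S)$ be the color of the sets with profile $S$. Writing $e_S=\prod_{i\in S}e_i$, we expand
\[
F=\sum_{S\subseteq[j-1]}\alpha_Se_S,\qquad\text{where}\quad\alpha_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}F(T).
\]
For an $r$-set $P$ we evaluate $e_i$ on its window. So $e_i=1$ means that the points in positions $a+i$ and $a+i+1$ of $P$ share a block. Binomial coefficients with negative lower index are $0$.

\begin{lemma}\label{lem:block}
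For every $i\in[j-1]$,
\begin{equation}\label{eq:block}
\sum_{S\neq\emptyset}(-1)^{v-u}\binom{a+i-1}{i-u}\binom{b+j-i-1}{v-i}\alpha_S=0,
\end{equation}
where $u=\min S$ and $v=\max S$.
\end{lemma}

\begin{proof}
Take $r$ points of one block $B$ as first entries. Match $a+i$ of them with points to the left of $B$, and the other $b+j-i$ with points to the right of $B$, using $r$ different blocks. Suppose that a transversal has $\lambda$ points to the left of $B$ and $\mu$ to the right. For $S\neq\emptyset$, we have $e_S=1$ exactly when positions $a+u,\dots,a+v+1$ are all in $B$, that is, when
\[
\lambda\leq a+u-1\qquad\text{and}\qquad\mu\leq b+j-v-1.
\]
Since $\sum_{\lambda\leq d}(-1)^\lambda\binom n\lambda=(-1)^d\binom{n-1}d$ for $n\geq1$, we obtain
\[
\Delta e_S=(-1)^{r+v-u}\binom{a+i-1}{a+u-1}\binom{b+j-i-1}{b+j-v-1}.
\]
Together with $\Delta e_\emptyset=0$ and $\Delta F=0$, this gives \eqref{eq:block}.
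\end{proof}

\begin{corollary}\label{cor:block}
The following hold.
\begin{enumerate}
\item[(a)] $F\neq e_i$ for every $i$.
\item[(b)] If $F=e_{i+1}(1-e_i)$, then $q$ divides $a+i+1$ and $b+j-i-1$.
\item[(c)] If $F=e_i(1-e_{i+1})$, then $q$ divides $a+i$ and $b+j-i$.
\item[(d)] If $q=2$, $j\leq5$ and $r\equiv1\pmod4$, then $\sum_{i=1}^{j-1}\alpha_{\{i\}}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a)--(c) are \eqref{eq:block} at $i$ and, for (b) and (c), at $i+1$. For (d), add \eqref{eq:block} over all $i$. By Vandermonde's identity, the coefficient of $\alpha_S$ becomes $\pm\binom{r-1}{v-u}$. Here $v-u\leq3$ and $4$ divides $r-1$, so this coefficient is even unless $u=v$.
\end{proof}

\begin{lemma}\label{lem:cherry}
Let $q=2$. For $1\leq i\leq j-3$,
\begin{equation}\label{eq:cherry}
\sum_{u=1}^{i}\ \sum_{v=i+2}^{j-1}\binom{a+i-1}{i-u}\binom{b+j-i-3}{v-i-2}\alpha_{\{u,v\}}=0.
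\end{equation}
Moreover, if $j=6$, then $\alpha_{\{1,3,5\}}=0$.
\end{lemma}

\begin{proof}
We use octahedra containing $2$-sets $E_1<\dots<E_d$, each inside its own block, with every other point alone in its block. Match each point of $E_p$ with a point that follows $E_p$ and, if $p<d$, precedes $E_{p+1}$. The other $r-2d$ pairs are specified below.

On transversals, $e_S$ is a sum over the increasing maps $\iota:S\to[d]$. The term of $\iota$ is the indicator that $E_{\iota(s)}$ occupies positions $a+s$ and $a+s+1$ for all $s\in S$. If $|S|<d$, each term ignores the pairs that meet an unused $E_p$. If $|S|>d$, there are no terms. So only sets $S$ of size $d$ without consecutive elements contribute to $\Delta F$, and only through transversals containing all the $E_p$.

Let $d=2$. Take $a+i-1$ pairs with one point before $E_1$ and one between $E_1$ and $E_2$. Take $b+j-i-3$ pairs with one point between $E_1$ and $E_2$ and one after $E_2$. For $u<v$, the equality $e_{\{u,v\}}=1$ requires exactly $a+u-1$ points before $E_1$ and $b+j-v-1$ points after $E_2$. Counting these transversals gives \eqref{eq:cherry}.

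For $j=6$ let $d=3$. Take $a$ points before $E_1$ and $b$ points after $E_3$, and match them with points between $E_1$ and $E_2$. The only relevant set is $S=\{1,3,5\}$, and $e_S=1$ on exactly one transversal.
\end{proof}

\section{A stepping-up lemma for flat sets}\label{sec:step}

\begin{proposition}\label{prop:step}
For every $r\geq3$ there is $C$ with the following property. Let $G$ be a finite abelian group. For all $a,b\geq0$ with $a+b=r-3$, let
\[
\phi_{a,b}:[n]^{(3)}\to\Z_2\times G
\]
be a coloring with no flat set of size $m$. Assume that $r\equiv1\pmod4$, or that the first coordinates of all these colorings are star-free. Then $D_r(Cm;2|G|)>t_{r-3}(n)$.
\end{proposition}

\subsection{The coloring}

Put $n_j=t_{j-3}(n)$. For $j=4,\dots,r$ and $a+b=r-j$, we define $\phi_{a,b}$ on $[n_j]^{(j)}$ as a lift of $\phi_{a,b+1}$ and $\phi_{b,a+1}$. A set $Q$ that is not a comb gets the color $(\sigma_{a,b}(Q),0)$, with $\sigma_{a,b}$ as follows.

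\smallskip
\noindent\underline{$j=4$.} If $a$ and $b$ are both odd, $\sigma_{a,b}$ is the indicator of the word $\up\dn$. Otherwise it is the indicator of the word $\dn\up$.

\smallskip
\noindent\underline{$j\geq5$.} For $2\leq i\leq j-3$, let $\Lambda_i$ be the shape obtained from a left comb with $j-2$ leaves by turning its $i$-th and $(i+1)$-th leaves into cherries. The left subtree of the root has at least three leaves in $\Lambda_i$ and at most two in its mirror image. So all these shapes and their mirror images are distinct. Given vectors $s^{a,b}=(s^{a,b}_i)_{i=2}^{j-3}$ over $\Z_2$, set
\[
\sigma_{a,b}(Q)=
\begin{cases}
s_i^{a,b}&\text{if $Q$ has shape $\Lambda_i$},\\
s_i^{b,a}&\text{if the shape of $Q$ is the mirror image of $\Lambda_i$},\\
0&\text{otherwise}.
\end{cases}
\]
For $j=5$ take $s_2^{a,b}=1$. For $j\geq6$ and $2\leq i\leq j-3$, let $\xi_i$ be the sum of the coefficients of the terms with $u\geq2$ in \eqref{eq:cherry}, and let $\eta_i$ be the sum for $u=1$. The vectors $\xi,\eta\in\Z_2^{j-4}$ depend only on $a,b,j$. Choose $s^{a,b}$ outside the span of $\xi$ if $j=6$, and outside the span of $\xi$ and $\eta$ if $j\geq7$. This is possible by counting dimensions.

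\subsection{Excluding brushes}

In this subsection $\phi_{a,b}$ stands for the first coordinate of the coloring.

\begin{lemma}\label{lem:nobrush}
Let $h=2r+4^5$, $4\leq j\leq r$ and $a+b=r-j$. No $h$-brush is both homogeneous and flat for $\phi_{a,b}$.
\end{lemma}

\begin{proof}
Suppose that $B_1<\dots<B_h$ is such a brush. Complementing all coordinates reverses the order, preserves $\delta$, and turns $\phi_{a,b}$ into $\phi_{b,a}$. So we may assume that it is a left brush. For $i\geq2$, let $u_i$ be the common value of $\delta(x,y)$ over $y\in B_i$ and $x$ in an earlier block, and put $U=\{u_2,\dots,u_h\}$. We use the notation of Section \ref{sec:brushes} with $q=2$, and write
\[
\gamma=F(\emptyset),\qquad\rho=F(\emptyset)+F(\{1\})=\alpha_{\{1\}}.
\]

Consider profiles $S$ without consecutive elements. The corresponding shape is a left comb with some leaves turned into cherries. It is a comb only for $S\subseteq\{1\}$. It depends only on $S\setminus\{1\}$, and by \eqref{eq:letters} it determines $S\setminus\{1\}$. Hence $F(S)=F(S\setminus\{1\})$ for $S\not\subseteq\{1\}$, which gives
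\begin{equation}\label{eq:rho}
\alpha_{\{1,v\}}=\rho\quad(v\geq3),\qquad\text{and}\qquad\alpha_{\{1,3,5\}}=\rho\quad\text{if }j=6.
\end{equation}
If $j\geq5$, the left subtree of the root of such a shape has at least three leaves, so the shape is not the mirror image of any $\Lambda_i$. It equals $\Lambda_i$ exactly when $S\setminus\{1\}=\{i,i+2\}$. Writing $s=s^{a,b}$, we get for $j\geq5$, $u\geq2$ and $v\geq u+2$ that
\begin{equation}\label{eq:gamma}
\alpha_{\{u\}}=\gamma,\qquad
\alpha_{\{u,v\}}=\begin{cases}\gamma+s_u&\text{if }v=u+2,\\ \gamma&\text{otherwise}.\end{cases}
\end{equation}

\smallskip
\noindent\underline{Case 1:} $j\geq6$.

The only term of \eqref{eq:cherry} with $v=u+2$ is $(u,v)=(i,i+2)$, and its coefficient is $1$. So \eqref{eq:cherry} for $2\leq i\leq j-3$ says that $s=\gamma\xi+\rho\eta$. If $j=6$, then also $\rho=0$, by Lemma \ref{lem:cherry} and \eqref{eq:rho}. This contradicts the choice of $s$.

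\smallskip
\noindent\underline{Case 2:} $j=5$.

Equation \eqref{eq:cherry} for $i=1$ and $i=2$ reads
\begin{equation}\label{eq:five}
b\rho=0,\qquad(a+1)\rho+\gamma=1.
\end{equation}
Suppose that $r\equiv1\pmod4$. Then $a\equiv b\pmod2$, and Corollary \ref{cor:block}(d) with \eqref{eq:gamma} gives $\gamma=\rho$. Now \eqref{eq:five} yields $1=a\rho=b\rho=0$, which is false.

Suppose instead that the colorings of triples are star-free. Put $\phi'=\phi_{b,a+1}$, and choose a comb $z_1<\dots<z_5$ in $U\subseteq[n_4]$ by Fact \ref{fact:comb}. Every $4$-subset of $U$ is $\delta(Q)$ for a set $Q$ of profile $\emptyset$, so it has $\phi'$-color $\gamma$. Since $\phi'$ is a lift, $\gamma$ is also the color of all four triples of $\delta(\{z_1,\dots,z_5\})$ in a star-free coloring. Thus $\gamma=0$. By \eqref{eq:five}, $\rho=1$ and both $a$ and $b$ are even.

Take $y\in\delta(B_1)$, so that $y>\max U$. The sets of profile $\{1\}$ have color $1$, and therefore
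\begin{equation}\label{eq:star}
\phi'(T\cup\{y\})=1\qquad\text{for all }T\in U^{(3)}.
\end{equation}
We claim that $Y=\{z_1,z_2,z_3,z_4,y\}$ is a comb. If the $z_i$ form a left comb, this follows from $\delta(z_4,y)\leq\delta(z_4,z_5)<\delta(z_3,z_4)$. If they form a right comb and $Y$ does not, then $\{z_2,z_3,z_4,y\}$ has the word $\up\dn$. As $b$ is even, this set has $\phi'$-color $0$, contrary to \eqref{eq:star}. This proves the claim.

Each of the three triples of $\delta(Y)$ through $\delta(z_4,y)$ equals $\delta(Q)$ for a $4$-set $Q$ with $y\in Q\subseteq Y$. By \eqref{eq:star} all three have color $1$ in the same star-free coloring, a contradiction.

\smallskip
\noindent\underline{Case 3:} $j=4$.

Suppose that $r\equiv1\pmod4$. Then $a+b$ is odd, so $F(\{2\})=0$ and $F(\{3\})=1$. Equation \eqref{eq:cherry} says that $\rho=0$. Hence $\alpha_{\{1\}}+\alpha_{\{2\}}+\alpha_{\{3\}}=1$, contrary to Corollary \ref{cor:block}(d).

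Suppose now that the colorings of triples are star-free. We first show that $F$ vanishes on the profiles of combs. By \eqref{eq:letters}, these are among $\emptyset$, $\{1\}$, $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$. For these five profiles, in order, the sets $\delta(Q)$ include
\begin{itemize}
\item all triples in $U$;
\item all triples made of a point of $\delta(B_1)$ and two points of $U$;
\item all triples made of $u_2$ and two points of $\delta(B_1)$;
\item all triples made of $u_2$ and two points of $\delta(B_2)$;
\item all triples in $\delta(B_1)$.
\end{itemize}
Each of these families contains the three triples through some point of a $4$-set. So the color of a comb profile cannot be $1$.

Thus $F$ is the indicator of the word used by $\sigma_{a,b}$. If $a$ and $b$ are not both odd, \eqref{eq:letters} gives $F=e_3(1-e_2)$. By Corollary \ref{cor:block}(b), $a+3$ and $b+1$ are even, a contradiction. If $a$ and $b$ are both odd, then $F=e_2(1-e_1)$ or $F=e_2(1-e_3)$, according as the blocks are left or right combs. By Corollary \ref{cor:block}(b) or (c), $a+2$ is even, again a contradiction.
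\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Suppose that none of the colorings of $(j-1)$-sets has a flat set of size $m'$, and let $M$ be flat for a coloring $\phi_{a,b}$ of $j$-sets. By Lemma \ref{lem:lift}, every comb in $M$ has at most $m'$ points. The set $M$ is also flat for the first coordinate of $\phi_{a,b}$. By Lemmas \ref{lem:hom} and \ref{lem:nobrush} it contains no $h'$-brush, where $h'$ depends only on $r$. Lemma \ref{lem:brush} now gives $|M|<C'm'$ with $C'=C'(r)$.

By induction on $j$, the coloring $\phi_{0,0}$ of $[n_r]^{(r)}$ has no flat set of size $(C')^{r-3}m$. Lemma \ref{lem:sum} completes the proof.
\end{proof}

\section{Main proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:step} with $G$ trivial to the star-free colorings of Proposition \ref{prop:base}(b), restricted to a common ground set. For large $m$ we obtain
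\[
D_r(Cm)>t_{r-3}(2^{cm})=t_{r-2}(cm).
\]
If $r\equiv1\pmod4$, we can use Proposition \ref{prop:base}(a) with $j=3$ instead, and get $D_r(Cm)>t_{r-2}(cm^2)$. Replacing $m$ by $\lfloor m/C\rfloor$ gives the theorem.
\end{proof}

For Theorem \ref{thm:colors} we need one more step, from pairs to triples. For a triple $Q$, let $\tau(Q)\in\Z_q$ be $1$ if $Q$ is a right comb and $0$ if it is a left comb.

\begin{lemma}\label{lem:tau}
Let $q\geq2$ and $a+b=r-3$. Suppose that $M$ is $(a,b)$-flat for $\tau$ and that every comb in $M$ has at most $m$ points. Then $|M|\leq Cm^2$, where $C=C(r)$. If $q$ does not divide $r$, then $|M|\leq Cm$.
\end{lemma}

\begin{proof}
Complementing all coordinates replaces $\tau$ by $1-\tau$ and exchanges $a$ with $b$. So it is enough to treat left brushes in both arguments below.

On a left brush, \eqref{eq:letters} gives $\tau=e_2$ or $\tau=e_2(1-e_1)$. If $M$ contains a $2r$-brush, Corollary \ref{cor:block} shows that $q$ divides $(a+2)+(b+1)=r$. The second assertion therefore follows from Lemma \ref{lem:brush}.

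For the first, suppose that $M$ has $2r+1$ disjoint closed subsets, each containing a $2r$-brush, and let $A$ be the middle one. Choose $L,L'\subseteq M$ with $L<A<L'$, $|L|=a+1$ and $|L'|=b$. Let $Z$ consist of one point from each of the first $r$ blocks of the brush in $A$, and let $E$ consist of two points of the next block. Match $L\cup E\cup L'$ with $Z$.

Let $x<y<z$ be the window of a transversal $P$. Then $y,z\in A$. If $L\subseteq P$, then $x\notin A$, and the window is a right comb because $A$ is closed. Otherwise $x\in A$, and the window is a right comb exactly when $\{y,z\}=E$, that is, when $E\cup L'\subseteq P$. Hence
\[
\tau(W_{a,b}(P))=\mathbf 1[L\subseteq P]+\mathbf 1[E\cup L'\subseteq P]-\mathbf 1[L\cup E\cup L'\subseteq P].
\]
Each of the first two terms ignores a pair, and the third is nonzero on exactly one transversal. So the signed sum is $\pm1$, contradicting flatness.

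By Lemma \ref{lem:brush}, every subset of $M$ with more than $C'm$ points contains a $2r$-brush, where $C'=C'(r)$. Lemma \ref{lem:count} with $p=2r$ and $H=C'm+1$ gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
By Proposition \ref{prop:base}(a), for some $N\geq2^{cm}$ and all $a+b=r-2$ there are colorings $\phi_{a,b}:[N]^{(2)}\to\Z_2$ with no flat set of size $m$. For $a+b=r-3$, let $\phi_{a,b}$ be the lift to $[2^N]^{(3)}$, and consider the coloring $(\phi_{a,b},\tau)$ with values in $\Z_2\times\Z_q$. By Lemmas \ref{lem:lift} and \ref{lem:tau}, its flat sets have size $O(m^2)$, and size $O(m)$ if $q$ does not divide $r$.

For (iii), take $q=2$ and apply Proposition \ref{prop:step} to these colorings. For (i) and (ii), first add a new first coordinate in $\Z_2$ that is identically $0$, and hence star-free. Then apply Proposition \ref{prop:step} with $G=\Z_2\times\Z_q$, taking $q=2$ in (i). In each case the final ground set has size $t_{r-3}(2^N)\geq t_{r-1}(cm)$, and the theorem follows after rescaling $m$.
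\end{proof}

\section{Kernels of fixed size}\label{sec:fixed}

We follow the plan of \cite{S}, where the color of an edge is a sum over comb-like parts of its tree. A related projection of chains of nodes appears in \cite{PR}. The new ingredient is a parity term that excludes brushes. It replaces the square root lost at each step in \cite{S} by a constant factor.

\begin{proposition}\label{prop:fixed}
For every $r\geq4$ there is $C$ such that the following holds for $m\geq r$ and $k\geq0$. If $N<D_{r-1}(m,i)$ for all $0\leq i\leq k$, then $D_r(C(k+1)m,k)>2^N$.
\end{proposition}

\begin{proof}
Let $\psi$ be a $\Z_2$-coloring of the subsets of $[N]$ with no monochromatic $(r-1,m,i)$-daisy for $i\leq k$. We may assume that $\psi$ vanishes on sets with fewer than $r-1$ elements.

Let $X\in[2^N]^{(k+r)}$. A node of $T_X$ is a \emph{fork} if neither child is a leaf. It is a \emph{left node} if only its right child is a leaf, and a \emph{right node} if only its left child is a leaf. A \emph{run} is a maximal descending path of left nodes, or of right nodes. Its \emph{handle} is the non-leaf child of its lowest node. The \emph{trace} $\theta(I)$ of a run $I$ is the set of levels of its nodes, with two modifications:
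\begin{itemize}
\item if the handle is a cherry, add the level of the handle;
\item if the handle has exactly $r-1$ leaves, remove the level of the lowest node.
\end{itemize}
Let $\omega(X)$ be the number of forks whose right subtree does not have exactly $r-1$ leaves, and put
\[
\chi(X)=\omega(X)+\sum_{I\text{ a run of }T_X}\psi(\theta(I))\pmod2.
\]
A run contained in a subtree with at most $r-1$ leaves contributes $0$, since its trace has at most $r-2$ elements.

Suppose that $\chi(K\cup P)$ is constant for $P\in M^{(r)}$, where $|K|=k$ and $K\cap M=\emptyset$. Assume first that $k\geq1$. Counting an extra edge above the root, $T_K$ has $2k-1$ edges. Adding a point of $M$ to $K$ attaches it to one of these edges, on the left or on the right. Choose $M_0\subseteq M$ with $|M_0|\geq|M|/(4k)$ whose points all use the same edge and the same side. Let $K_0$ be the set of leaves of $T_K$ below this edge, and put $\kappa=|K_0|$. In $T_{K\cup M_0}$ the edge becomes a path. From it hang closed sets $A_1,\dots,A_p$ that partition $M_0$, listed from the bottom up. If $k=0$, put $p=1$ and $M_0=A_1=M$. We bound $|M_0|$ in four steps.

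\smallskip
\noindent\underline{Step 1:} $p\leq m$.

Otherwise choose $x_i\in A_i$ for $i\leq m+1$. Consider the petals $\{x_1\}\cup P'$, where $P'$ is an $(r-1)$-subset of $\{x_2,\dots,x_{m+1}\}$. All the resulting edges have the same shape, and only the levels of the parents of the points of $P'$ vary. These parents lie in one run. The parent of $x_1$ is a lower node of that run if $\kappa\geq2$, and it is a cherry and the handle if $\kappa=1$. So none of the varying levels is removed from the trace. The trace thus consists of a fixed set and an arbitrary $(r-1)$-subset of a disjoint set of $m$ levels. The fixed set has size at most $k$, because the tree has $k+r-1$ nodes. All other terms of $\chi$ are constant, so $\psi$ has a monochromatic daisy, contrary to its choice.

\smallskip
\noindent\underline{Step 2:} Every comb in $A_i$ has at most $m$ points.

Let $Y\subseteq A_i$ be a comb with $m+1$ points. For $P\in Y^{(r)}$ the shape of $K\cup P$ is fixed, and $P$ is closed in $K\cup P$. The nodes of $T_P$ are the lowest $r-2$ nodes of a run together with its handle, a cherry. The trace of this run is $K'\cup\delta(P)$ for a fixed set $K'$ of at most $k$ levels. Since $\delta(P)$ ranges over $\delta(Y)^{(r-1)}$, we reach the same contradiction.

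\smallskip
In the last two steps we choose a point $x$, a comb $B$ with $r-1$ points, a subset $B'\subseteq B$ with $r-2$ points, and two points $y,y'$. We compare the petals
\[
P_1=\{x,y\}\cup B',\quad P_2=\{x\}\cup B,\quad P_3=B\cup\{y\},\quad P_4=B'\cup\{y,y'\}.
\]

\smallskip
\noindent\underline{Step 3:} No $A_i$ contains an $r$-brush.

Otherwise take $x$, $B$ and $\{y,y'\}$ from three of its blocks. Take them from left to right in a left brush, and from right to left in a right brush. Each of $P_1,P_4$ is closed in its edge. The tree $T_{P_1}$ has no fork. The tree $T_{P_4}$ has one, its root, and it is counted by $\omega$. Of the parents of $x$ and $y$ in $T_{P_1}$, one is a left node and the other is a right node. So the root of $T_{P_1}$ is the lowest node of its run, with a handle of $r-1$ leaves, and its level is removed from the trace. The runs below the roots of $T_{P_1}$ and $T_{P_4}$ contribute $0$. It follows that the $\psi$-terms of the two edges have equal sums, while their values of $\omega$ differ by $1$. This is a contradiction.

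\smallskip
\noindent\underline{Step 4:} At most two of the sets $A_i$ have $4^r$ or more points.

Otherwise take $x$, $B$ and $\{y,y'\}$ from three such sets, from the bottom up, using Fact \ref{fact:comb}.

Suppose that $\kappa=1$. In both $T_{K_0\cup P_2}$ and $T_{K_0\cup P_4}$ the root is the only fork. Its subtrees have $2$ and $r-1$ leaves, in opposite orders in the two trees. So exactly one of these forks is counted by $\omega$, and the runs below them contribute $0$. All other terms agree, so $\chi(K\cup P_2)\neq\chi(K\cup P_4)$, a contradiction.

Suppose that $\kappa\geq2$. The nodes at which $B$, $B'$ and $\{y,y'\}$ are attached to the path are forks, which we call new. Runs inside these three sets contribute $0$. The other runs below the lowest new fork are those of $T_{K_0\cup\{x\}}$ for $P_1$ and $P_2$, and those of $T_{K_0}$ for $P_3$ and $P_4$. The runs outside the subtree at the highest new fork have the same traces for $P_1$ and $P_3$, and the same traces for $P_2$ and $P_4$. So all $\psi$-terms cancel in $\sum_{i=1}^4\chi(K\cup P_i)$. The forks that are not new contribute equally to the four edges, and cancel as well.

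There are five new forks in total. Listing the subtree that contains $K_0$ first, their subtrees have sizes
\[
(\kappa+1,r-2),\quad(\kappa+1,r-1),\quad(\kappa,r-1),\quad(\kappa,r-2),\quad(\kappa+r-2,2).
\]
If the sets $A_i$ hang on the right, exactly three of these forks are counted by $\omega$. If they hang on the left, the first two contribute equally, so do the next two, and the last is counted. In both cases $\sum_{i=1}^4\chi(K\cup P_i)=1$, which is impossible for four equal colors.

\smallskip
By Steps 2 and 3 and Lemma \ref{lem:brush}, every $A_i$ has at most $C'm$ points, where $C'=C'(r)$. Steps 1 and 4 then give $|M_0|\leq(4^r+2C')m$. Hence $|M|<C(k+1)m$ for a suitable $C=C(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Fix $k$ and let $N_r(m)=\min_{0\leq i\leq k}D_r(m,i)-1$. Proposition \ref{prop:fixed}, applied to every kernel size $i\leq k$, gives
\[
N_r(C(k+1)m)\geq2^{N_{r-1}(m)}\qquad\text{for }r\geq4.
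\]
Also $N_3(m)\geq2^{cm^2}$ for large $m$, by \cite{PRS} or by Lemma \ref{lem:sum} and Proposition \ref{prop:base}(a). After $r-3$ steps we obtain
\[
N_r\bigl(C''(k+1)^{r-3}m\bigr)\geq t_{r-2}(cm^2)
\]
with $C''=C''(r)$. Rescaling $m$ proves the theorem.
\end{proof}

\end{document}
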